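\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\W{{\cal W}}
\def\E{{\cal E}}
\def\db{\bar{\partial}}
\def\proof{\noindent{\sl Proof.}\ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Singularities of solutions to the Novikov--Veselov equation and the bottom of the spectrum of the $L$-operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth integrable solution of the Novikov--Veselov equation with finitely many bound states is controlled by the lowest eigenvalue $\lambda_1(t)$ of its Schr\"odinger operator. The derivatives of order $j$ are bounded by $C_j(1+|\lambda_1(t)|)^{1+j/2}$ on the whole interval of existence, and these exponents are optimal. Hence a singularity forms at a finite time $T$ exactly when $\lambda_1(t)\to-\infty$. In this case $1+|\lambda_1(t)|\geq c(T-t)^{-2/3}$, and eigenfunctions on the zero energy level blow up as well. Such a link between singularities and the spectrum had been observed for explicit solutions. For the Taimanov--Tsarev solution we show that exactly two eigenvalues escape to $-\infty$, while a third negative eigenvalue stays bounded.
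\end{abstract}

A flow given by a Lax pair preserves the spectrum of $L$, and this often prevents singularities. A flow given by an $L,A,B$-triple \cite{Manakov} preserves one energy level, and its solutions may blow up. It is natural to ask whether the spectrum detects the blow-up.

Taimanov \cite{T} examined this question for solutions obtained by the Moutard transformation. He observed that some eigenfunctions on the zero level become singular together with the potential. For the Novikov--Veselov (NV) equation he also pointed to numerical evidence \cite{AT} that, in one example, the negative spectrum tends to $-\infty$. Here we answer the question for arbitrary solutions of the NV equation, with no assumption on their size or origin.

Section 1 recalls the triple and the Faddeev eigenfunctions.

In Section 2 we state the results and compare them with earlier work.

In Section 3 we estimate a potential by its lowest eigenvalue and its zero energy scattering data. This is the main step, and time plays no role in it.

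In Section 4 we apply the estimate to the NV flow and study the Taimanov--Tsarev solution.

Section 5 contains remarks on what is left open.

\section{The NV equation and the zero energy level}

\subsection{The triple and the Cauchy problem}

Let $z=x+iy$, and let $\Pi=\partial\db^{-1}$ be the Beurling transform, which is bounded on $L^p$ for $1<p<\infty$. The NV equation \cite{VN} for a real function $U$ is
\begin{equation}
\label{nv}
U_t=U_{zzz}+U_{\bar z\bar z\bar z}+3(VU)_z+3(\bar VU)_{\bar z},\qquad V=\Pi U.
\end{equation}
Put $\Omega=\partial^3+\db^3$ and
$$
L=\partial\db+U,\qquad A=\Omega+3V\partial+3\bar V\db,\qquad B=3(V_z+\bar V_{\bar z}).
$$
The operator $A$ is real. A direct computation shows that (\ref{nv}) is equivalent to the first of the identities
\begin{equation}
\label{triple}
L_t+LA=(A+B)L,\qquad A+B=-A^\top,
\end{equation}
where $A^\top$ is the formal transpose. When speaking of the spectrum we use the operator
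$$
H=-4L=-\Delta-4U
$$
in $L^2(\R^2)$, with the quadratic form $\E(f)=\int(|\nabla f|^2-4U|f|^2)$.

We write $\|\cdot\|_p$ for the $L^p$-norm and $\D(z,\rho)$ for a disc. By $\W^p$ we denote the space of functions all of whose derivatives, including the function itself, lie in $L^p(\R^2)$. These spaces increase with $p$. The group $e^{t\Omega}$ acts on each of them, because for large $n$ the operator $(1-\Delta)^{-n}e^{t\Omega}$ has a convolution kernel depending continuously on $t$ in $L^1$.

We use the following known fact (\cite{Ang} and \cite[Theorem 1.1]{CCR}). Real data $U_0\in\W^2$ give a unique maximal solution $U\in C^1([0,T);\W^2)$ of (\ref{nv}), and if $T<\infty$, then $\|U(t)\|_2$ is unbounded.

The product $VU$ lies in $\W^1$. So, by the Duhamel formula, $U_0\in\W^1$ implies $U\in C^1([0,T);\W^1)$, and then $\int U\,dxdy$ is conserved. For such potentials the essential spectrum of $H$ is $[0,\infty)$. We denote the negative eigenvalues, counted with multiplicity, by
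$$
\lambda_1\leq\dots\leq\lambda_N<0,\qquad \lambda_i=-\kappa_i^2,\quad \kappa_i>0,
$$
and put $\lambda_1=\kappa_1=0$ if $N=0$. The number $N$ is finite if, for instance, $U=O(|z|^{-2-\varepsilon})$ \cite{GN}.

\subsection{Faddeev eigenfunctions}

For $k\in\C\setminus\{0\}$ put
$$
e_k(z)=e^{i(kz+\bar k\bar z)},\qquad L_k=e^{-ikz}Le^{ikz}=\db(\partial+ik)+U.
$$
Call $k$ {\sl regular} if $L_k$ has no kernel in $\W^4$. A Faddeev eigenfunction is a solution $e^{ikz}m(z,k)$ of $L\psi=0$ with $m-1\in\W^4$. Its scattering amplitude is
$$
b(k)=\int e_kUm\,dxdy .
$$
The next lemma adapts standard facts to our class of potentials.

\begin{lemma}
\label{faddeev}
Let $U\in\W^1$ be real.

1) The regular points form an open set. On this set $m$ exists, is unique, and depends continuously on $k$ in every norm $C^n(\R^2)$. In the sense of distributions,
\begin{equation}
\label{dbar}
\frac{\partial m}{\partial\bar k}=-\frac{b(k)}{\pi\bar k}\,e_{-k}\bar m .
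\end{equation}

2) All $k$ with $|k|\geq 1+C\|U\|_{4/3}^2$ are regular. For these $k$ and every $n$,
$$
\|m-1\|_{C^n}\leq C_n|k|^{-1/2},\qquad |b(k)|\leq C_n|k|^{-n},
$$
where $C_n$ depends on finitely many of the norms $\|\nabla^lU\|_1$.
\end{lemma}

\proof
The inverse of the symbol of $\db(\partial+ik)$ lies in $L^{4/3}$. Hence this operator has a fundamental solution $g_k(z)=g_1(kz)$ with $\|g_k\|_4=C|k|^{-1/2}$. Let $G_k$ be the convolution with $g_k$. The symbol vanishes at two points only, so $\db(\partial+ik)$ is injective on $L^4$. Together with elliptic regularity, this shows that for $c=0,1$ the solutions of $L_km=0$ in $c+\W^4$ are exactly the bounded continuous solutions of
$$
m=c-G_k(Um).
$$
On bounded continuous functions the operator $G_kU$ has norm at most $C|k|^{-1/2}\|U\|_{4/3}$. It is compact, as one sees by approximating $g_k$ and $U$ by test functions, and it depends continuously on $k$ and on $U\in L^{4/3}$. The Fredholm alternative and elliptic estimates give 1), except for (\ref{dbar}). For compactly supported $U$ this equation is known \cite[Theorem 2.1]{N}. The general case follows by cutting off $U$, since $m$ and $b$ then converge locally uniformly in $k$.

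For $k$ as in 2) the norm of $G_kU$ is at most $1/2$. Differentiating the integral equation in $z$, we get the bounds for $m-1$ by induction on $n$. So $Um$ is bounded in $W^{n,1}$, and integration by parts gives the bound for $b$.
\qed

\begin{lemma}
\label{tracelemma}
Let $U\in\W^1$ be real, and let all $k$ with $|k|\geq K$ be regular. Let $\eta(k)$ be a smooth function equal to $0$ for $|k|\leq K$ and to $1$ for $|k|\geq2K$. Then
\begin{equation}
\label{trace}
U(z)=\frac1{\pi i}\int_{\C}\left(\frac{\partial\eta}{\partial\bar k}\,m_{\bar z}
-\eta\,\frac{b(k)}{\pi\bar k}\,(e_{-k}\bar m)_{\bar z}\right)d^2k .
\end{equation}
\end{lemma}

\proof
We have $ikm_{\bar z}=-Um-m_{z\bar z}$, so $km_{\bar z}\to iU$ as $k\to\infty$. By (\ref{dbar}) the integrand is $\partial(\eta m_{\bar z})/\partial\bar k$. Its integral over $|k|\leq R$ equals $\frac1{2i}\oint_{|k|=R}m_{\bar z}\,dk$, which tends to $\pi iU$.
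\qed

\section{Formation of singularities and the lowest eigenvalue}

For $N=0$, that is for critical and subcritical data in the terminology of \cite{Croke}, the NV equation is globally solvable \cite{Perry,MP}. Nachman, Perry, and Tataru \cite{NPT} extended this to nonnegative operators with potentials in the scale invariant space $\dot H^{-1}+L^1$. For $N>0$ one has the local theory \cite{Ang,AG}, which now covers $H^s$ for all $s>-1$ \cite{CCR}, and explicit solutions which blow up in finite \cite{TT} or infinite \cite{KM} time. The classical first integrals are not coercive, and we know of no earlier estimate valid on the whole lifespan of a general solution with $N>0$.

\begin{theorem}
\label{main}
Let $U$ be the maximal solution of (\ref{nv}), defined on $[0,T)$ with $T\leq\infty$. Assume that $U_0\in\W^1$ is real and that $H(0)$ has $N<\infty$ negative eigenvalues. Put
$$
\Lambda(t)=1+|\lambda_1(t)| .
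$$
Then the following holds for all $t\in[0,T)$.

1) The number $N$ and the dimension of the kernel of $H(t)$ in $L^2$ do not depend on $t$. The norm of $U(t)$ in $\dot H^{-1}+L^1$ is bounded in terms of $N$ and $|\int U_0|$.

2) For every $j\geq0$,
\begin{equation}
\label{apriori}
\|\nabla^jU(t)\|_\infty\leq C_j\,\Lambda(t)^{1+j/2}.
\end{equation}

3) The negative eigenvalues are locally Lipschitz in $t$, and almost everywhere
$$
\left|\frac{d}{dt}\log|\lambda_i(t)|\right|\leq C\Lambda(t)^{3/2},\qquad i=1,\dots,N.
$$

4) If $T<\infty$, then $\lambda_1(t)\to-\infty$ as $t\to T$, and moreover
$$
\Lambda(t)\geq c\,(T-t)^{-2/3}.
$$

5) There is $K$, independent of $t$, such that all $k$ with $|k|\geq K$ are regular and
$$
\sup_{|k|\geq K}\|m(\cdot,k,t)\|_\infty\geq c\,\Lambda(t)^{1/2}.
$$

The positive constants depend only on $j$, $N$, and finitely many of the norms $\|\nabla^lU_0\|_1$. They do not depend on $t$ or $T$.
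\end{theorem}

Trivially $|\lambda_1|\leq4\sup U$. Therefore the three quantities $\Lambda$, $1+\sup U$, and $1+\|U\|_\infty$ are comparable along every solution. We obtain the following conclusions.

\begin{itemize}
\item
{\sl A solution blows up, in finite or in infinite time, if and only if the spectrum of $H(t)$ is not bounded below uniformly in $t$. In particular, a bound for $U$ from above alone prevents singularities.}
\item
{\sl Every finite time blow-up is accompanied by a blow-up of the Faddeev eigenfunctions on the zero energy level.}
\end{itemize}

As an illustration, take the global solution $U=2\partial\db\log(1+|z^3+6t|^2)$, which is of the type studied in \cite{KM}. Its maximum is of order $t^{4/3}$ as $t\to\infty$, and so is $|\lambda_1(t)|$.

Behind Theorem \ref{main} is a scale invariant estimate for a single potential.

\begin{theorem}
\label{static}
Let $U\in\W^1$ be real, with $N<\infty$ and $|\int U|\leq M$, and let $j\geq0$. Assume that all $k$ with $|k|\geq K$ are regular and that $|b(k)|\leq M(K/|k|)^{j+3}$ for these $k$. Then
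$$
\|\nabla^jU\|_\infty\leq C(j,N,M)\,(K+\kappa_1)^{j+2}.
$$
\end{theorem}

Nothing is assumed here on the disc $|k|<K$, which may contain non-regular points.

Now we turn to the solution found by Taimanov and Tsarev \cite{TT}, which is the first example in \cite[Theorem 1]{T}:
\begin{equation}
\label{example}
U=2\partial\db\log F,\qquad F=2(x^2+y^2)^2+\frac83(x^3+y^3)+20-8t,
\end{equation}
for $t<T=29/12$. Its derivatives of all orders are $O(|z|^{-3})$, so Theorem \ref{main} applies. Three negative eigenvalues were found for it numerically in \cite{AT}.

\begin{theorem}
\label{tt}
For the solution (\ref{example}) we have $N\geq3$, and as $t\to T$
$$
\lambda_1(t),\ \lambda_2(t)=-\frac{\nu}{2(T-t)}+O(1),\qquad \lambda_3(t)=O(1).
$$
Here $-\nu$ is the only negative eigenvalue of $-\Delta-8(1+|z|^2)^{-2}$. Moreover $\|\nabla^jU(t)\|_\infty\geq c_j\Lambda(t)^{1+j/2}$ for $t$ close to $T$.
\end{theorem}

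So the exponents in (\ref{apriori}) are optimal. The escape of the negative spectrum suggested in \cite{T} takes place for its bottom in every finite time blow-up, but not for the whole of it.

Several ingredients of the proofs are known. The Miura map for the NV equation is due to Bogdanov \cite{Bogdanov} and is the basis of \cite{Perry,NPT}. The passage to a first order system follows \cite{BU}, and we rely on the $\db$-estimate of \cite{NRT}. Representations of a potential as a Miura transform plus a term controlled by the negative spectrum appear in \cite{DR,Safronov}. Cutting the non-regular points out of the $k$-plane is an idea from \cite{LNV}, and their independence of time is noted in \cite{LV}. The new steps are a uniform bound for the Faddeev eigenfunctions with $|k|$ beyond a multiple of $\kappa_1$ (Lemma \ref{key}), and the use of (\ref{trace}) and $L_km=0$ as a closed elliptic system.

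\section{An estimate of the potential}

The substitution $U(z)\mapsto\mu^{-2}U(z/\mu)$, $\mu>0$, preserves $N$ and $\int U$ and acts as follows:
\begin{equation}
\label{scaling}
\kappa_i\mapsto\kappa_i/\mu,\qquad m(z,k)\mapsto m(z/\mu,\mu k),\qquad b(k)\mapsto b(\mu k).
\end{equation}
In this section $U\in\W^1$ is real, $N<\infty$, and $|\int U|\leq M$.

\subsection{Removing the negative spectrum}

\begin{lemma}
\label{miura}
There are a Lipschitz function $W\geq0$ and a real function $w\in C^2$ with bounded gradient such that $v=\partial w$ satisfies
\begin{equation}
\label{riccati}
\db v+|v|^2=W-U,
\end{equation}
and, with an absolute constant $C$,
$$
\|W\|_1\leq CN^2,\quad \|W\|_\infty\leq CN\kappa_1^2,\quad |\nabla W|\leq\kappa_1W,\quad \|\nabla w\|_2^2\leq C(N^2+M).
$$
\end{lemma}

\proof
Let $H\psi=-\kappa^2\psi$, where $\psi$ is real, $\|\psi\|_2=1$, and $\kappa>0$. We first show that $\psi$ lives near at most $N$ points.

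Fix a real $\chi\in C_0^\infty(\D(0,1))$ with $\|\chi\|_2=1$. Put $\rho=2\|\nabla\chi\|_2/\kappa$ and $\chi_\zeta(z)=\rho^{-1}\chi((z-\zeta)/\rho)$. The standard localization formula reads
\begin{equation}
\label{ims}
\E(f)=\int\E(\chi_\zeta f)\,d^2\zeta-\frac{\kappa^2}4\|f\|_2^2 .
\end{equation}
Call $\zeta$ bad if $\E$ takes a negative value on $H^1_0(\D(\zeta,\rho))$. Bad points exist, by (\ref{ims}) with $f=\psi$. Take a maximal set $Z$ of bad points with mutual distances at least $2\rho$. The corresponding discs are disjoint, so $Z$ has at most $N$ elements. Let $d(z)$ be the distance from $z$ to $Z$. Every bad point has $d<2\rho$. So (\ref{ims}) gives $\E(f)\geq-\frac{\kappa^2}4\|f\|_2^2$ for all $f\in H^1$ which vanish on $\{d\leq3\rho\}$.

We now apply Agmon's argument. For a bounded real Lipschitz function $\theta$,
$$
\E(\theta\psi)+\kappa^2\|\theta\psi\|_2^2=\int|\nabla\theta|^2\psi^2 .
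$$
Take $\theta=\gamma(d)\exp\min(\kappa d/2,n)$, where $\gamma=0$ on $[0,3\rho]$, $\gamma=1$ on $[4\rho,\infty)$, and $\gamma$ is linear in between. Then $|\nabla\theta|\leq\kappa\theta/2$ for $d>4\rho$, and $|\nabla\theta|\leq C\kappa$ elsewhere. Hence
$$
\frac34\kappa^2\|\theta\psi\|_2^2\leq\frac14\kappa^2\|\theta\psi\|_2^2+C\kappa^2 .
$$
Letting $n\to\infty$, we get $\int e^{\kappa d}\psi^2\leq C_0$ with an absolute constant $C_0$. By the Cauchy--Schwarz inequality, $|\langle f,\psi\rangle|^2\leq C_0\int e^{-\kappa d}|f|^2$.

Do this for orthonormal eigenfunctions $\psi_1,\dots,\psi_N$, and put
$$
W=\frac{C_0}4\sum_{i=1}^N\kappa_i^2e^{-\kappa_id_i}
$$
(so $W=0$ if $N=0$). The three bounds for $W$ are immediate. By the spectral theorem,
$$
\E(f)\geq-\sum_i\kappa_i^2|\langle f,\psi_i\rangle|^2\geq-4\int W|f|^2 .
$$
Thus $H+4W\geq0$. By the Allegretto--Piepenbrink theorem (see \cite{FS}) the equation $(H+4W)\varphi=0$ has a positive solution $\varphi=e^w$. Then
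$$
\Delta w+|\nabla w|^2=4(W-U),
$$
which is (\ref{riccati}). Since $W-U$ is bounded, the Harnack inequality and the interior gradient estimate show that $\nabla w$ is bounded. Multiplying the last equation by the square of a test function $\xi$, we get
$$
\frac12\int\xi^2|\nabla w|^2\leq4\int\xi^2(W-U)+2\int|\nabla\xi|^2 .
$$
Logarithmic cut-offs give $\xi\nearrow1$ with $\|\nabla\xi\|_2\to0$. Hence $\|\nabla w\|_2^2\leq8\int(W-U)$.
\qed

\subsection{A bound for the Faddeev eigenfunctions}

We need the following result of Nachman, Regev, and Tataru \cite[Theorem 1.1]{NRT}. If $q\in L^2$ and $f\in\dot H^{-1/2}$, then the equation $\db p+q\bar p=f$ has a unique solution $p\in\dot H^{1/2}$, and
\begin{equation}
\label{nrt}
\|p\|_{\dot H^{1/2}}\leq C\|f\|_{\dot H^{-1/2}},
\end{equation}
where $C$ depends only on a bound for $\|q\|_2$.

Recall that $\dot H^{1/2}\subset L^4$ and $L^{4/3}\subset\dot H^{-1/2}$. Any solution $p\in L^4$ therefore has $\db p\in\dot H^{-1/2}$. By the Liouville theorem it lies in $\dot H^{1/2}$, and so it satisfies (\ref{nrt}).

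For $R\leq|k|\leq2R$ put
$$
X_R(k)=R^{1/2}\sup_z\|m(\cdot,k)\|_{L^4(\D(z,1/R))}.
$$

\begin{lemma}
\label{key}
There are $\delta\in(0,1]$ and $C$, depending only on $N$ and $M$, with the following property. If $\kappa_1\leq\delta R$ and the annulus $R\leq|k|\leq2R$ consists of regular points, then
$$
\int_{R\leq|k|\leq2R}X_R(k)\,d^2k\leq CR^2 .
$$
\end{lemma}

\proof
By (\ref{scaling}) we may take $R=1$. All constants below depend only on $N$ and $M$, unless stated otherwise. Divide the plane into unit squares $S_a$, $a\in{\mathbb Z}^2$, and put $\|f\|_*=\sup_a\|f\|_{L^4(S_a)}$. It suffices to estimate $\|m\|_*$, which is finite. With $W,w,v$ from Lemma \ref{miura}, put
$$
\alpha=(\partial+ik-v)m,\qquad \beta=(\db-\bar v)m .
$$

{\sl Step 1. The functions $\alpha$ and $\beta$ control $m$.}
Let $w_a$ be the mean of $w$ over $S_a$. Apply the Poincar\'e inequality along a chain of adjacent squares, and then the Cauchy--Schwarz inequality. This gives the first of the bounds
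\begin{equation}
\label{osc}
|w_a-w_{a'}|\leq C|a-a'|^{1/2},\qquad \int_{S_a}e^{12|w-w_a|}\leq C .
\end{equation}
The second is Trudinger's inequality. Both use only the bound for $\|\nabla w\|_2$.

The function $f=e_{k/2}\,e^{-w}m$ satisfies
$$
\Big(\partial+\frac{ik}2\Big)f=f_1:=e_{k/2}\,e^{-w}\alpha,\qquad
\Big(\db-\frac{i\bar k}2\Big)f=f_2:=e_{k/2}\,e^{-w}\beta .
$$
Therefore
$$
(\Delta-|k|^2)f=(2\db+i\bar k)f_1+(2\partial-ik)f_2 .
$$
For $1\leq|k|\leq2$ the decaying fundamental solution of $\Delta-|k|^2$ and its gradient are bounded by $C|z|^{-1}e^{-|z|/2}$. By (\ref{osc}) and the boundedness of $\nabla w$, the functions $f,f_1,f_2$ grow at most like $e^{C\sqrt{|z|}}$. So $f$ is given by the convolution with this fundamental solution, and
$$
|m(z)|\leq C\int\frac{e^{-|z-\zeta|/2}}{|z-\zeta|}\,e^{w(z)-w(\zeta)}\,(|\alpha|+|\beta|)(\zeta)\,d^2\zeta .
$$
On each square apply the H\"older inequality with exponents $3/2$, $12$, and $4$. For $z\in S_a$ we get from (\ref{osc})
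$$
|m(z)|\leq Ce^{w(z)-w_a}\sum_{a'}e^{-|a-a'|/2+C|a-a'|^{1/2}}\,(\|\alpha\|_*+\|\beta\|_*).
$$
The series converges. Using (\ref{osc}) once more, we obtain
\begin{equation}
\label{step1}
\|m\|_*\leq C(\|\alpha\|_*+\|\beta\|_*).
\end{equation}

{\sl Step 2. A first order system.}
From $L_km=0$ and (\ref{riccati}) we find
$$
\db\alpha+v\beta=-Wm,\qquad(\partial+ik)\beta+\bar v\alpha=-Wm .
$$
Put $q=e_{-k}v$ and $p_\pm=\alpha-ik\pm e_{-k}\bar\beta$. These functions lie in $L^4$, because $m-1\in\W^4$ and $v\in L^2\cap L^\infty$. The system takes the form
$$
\db p_\pm\pm q\,\bar p_\pm=\pm i\bar kq-W(m\pm e_{-k}\bar m).
$$
Let $Y(k)=\|e_{-k}v\|_{\dot H^{-1/2}}$. By the Plancherel and Fubini theorems,
\begin{equation}
\label{average}
\int_{1\leq|k|\leq2}Y(k)^2\,d^2k\leq C\|v\|_2^2\,\sup_{\xi}\int_{|k|\leq2}\frac{d^2k}{|\xi-k|}\leq C .
\end{equation}
When $Y(k)<\infty$, the estimate (\ref{nrt}) gives $\|p_\pm\|_4\leq C(Y(k)+\|Wm\|_{4/3})$. Together with (\ref{step1}) this yields
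$$
\|m\|_*\leq C\,(1+Y(k)+\|Wm\|_{4/3}).
$$

{\sl Step 3. The last term is small.}
Since $|\nabla W|\leq\kappa_1W\leq W$, the values of $W$ on a unit square are comparable. Hence
$$
\|Wm\|_{4/3}\leq C\|W\|_{4/3}\|m\|_*\leq C\|W\|_1^{3/4}\|W\|_\infty^{1/4}\|m\|_*\leq C\delta^{1/2}\|m\|_* .
$$
For small $\delta$ this term is absorbed by the left-hand side. So $\|m\|_*\leq C(1+Y(k))$, and (\ref{average}) finishes the proof.
\qed

\subsection{Proof of Theorem \ref{static}}

Apply (\ref{scaling}) with $\mu=K+\kappa_1/\delta$. After that $\kappa_1\leq\delta$, all $k$ with $|k|\geq1$ are regular, and $|b(k)|\leq M|k|^{-j-3}$ for them. We have to show that $\|\nabla^jU\|_\infty\leq C(j,N,M)$. We use (\ref{trace}) with $K=1$. Lemma \ref{key} applies to all $R=1,2,4,\dots$

Put $Q=\|U\|_\infty$, a finite number. For $R\leq|k|\leq2R$ let $\rho=(R+Q^{1/2})^{-1}$. When $\D(z,\rho)$ is dilated to the unit disc, the equation
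$$
\Delta m+4ik\,m_{\bar z}+4Um=0
$$
becomes an equation with coefficients bounded by an absolute constant. The interior $W^{2,4}$-estimate and the embedding $W^{2,4}\subset C^{1,1/2}$ give
\begin{equation}
\label{elliptic}
|m(z)|+\rho|\nabla m(z)|\leq C\rho^{-1/2}\|m\|_{L^4(\D(z,\rho))}\leq C(\rho R)^{-1/2}X_R(k).
\end{equation}
Consequently
$$
|k|\,\|m\|_\infty+\|\nabla m\|_\infty\leq CR\,(1+Q)^{3/4}X_R(k).
$$
Insert this into (\ref{trace}) and sum over the annuli. By Lemma \ref{key},
$$
Q\leq C(1+Q)^{3/4}\sum_{R=1,2,4,\dots}R^{-j-4}\cdot R\cdot R^2\leq C(1+Q)^{3/4}.
$$
Thus $Q\leq C$. Now (\ref{elliptic}) shows that $\|m(\cdot,k)\|_\infty\leq CX_R(k)$.

We prove by induction on $l=0,\dots,j$ that $\|U\|_{C^{l,1/2}}\leq C$. Interior estimates on discs of radius $1/R$ give
$$
\|m(\cdot,k)\|_{C^{l+1,1/2}}\leq CR^{\,l+3/2}X_R(k).
$$
For $l=0$ this is the $W^{2,4}$-estimate with $Q\leq C$. For $l\geq1$ it is the Schauder estimate with $\|U\|_{C^{l-1,1/2}}\leq C$. The same bound then holds for $e_{-k}\bar m$. By (\ref{trace}) and Lemma \ref{key},
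$$
\|U\|_{C^{l,1/2}}\leq C\sum_{R=1,2,4,\dots}R^{-j-4}\cdot R^{\,l+3/2}\cdot R^2\leq C .
$$
Theorem \ref{static} is proved.

\section{The evolution of the spectrum}

\subsection{Conservation of the scattering data}

Let $U\in C^1([0,T);\W^1)$ be a solution of (\ref{nv}). We shall meet linear equations of the form
\begin{equation}
\label{linear}
f_t=Af+J(t)f,
\end{equation}
where $Jf$ is a linear combination of $Vf$, $Bf$, $\Pi(Uf)$, and $U\Pi f$.

The operator $\Omega$ is skew-symmetric, $A-\Omega$ is a real vector field with coefficients in $\W^2$, and $J$ is bounded on every $H^s$. By the usual energy estimates, (\ref{linear}) is uniquely solvable in $\W^2$, forward and backward in time, also with a source term.

The same holds in $\W^4$, because $A-\Omega+J$ maps $\W^4$ into $\W^2$. Indeed, for existence we seek $f-e^{t\Omega}f(0)$ in $\W^2$. For uniqueness we note that, by the Duhamel formula, a solution which vanishes at one moment lies in $\W^2$.

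\begin{lemma}
\label{conserved}
The set of regular points does not depend on $t$, and on this set $b(k,t)=e^{it(k^3+\bar k^3)}b(k,0)$.
\end{lemma}

\proof
Put
$$
A_k=e^{-ikz}Ae^{ikz}-(ik)^3=A+3ik\,\partial(\partial+ik)+3ikV .
$$
By (\ref{triple}), $\partial_tL_k+L_kA_k=(A_k+B)L_k$. The equation $m_t=A_km$ is not of the form (\ref{linear}), so we correct it by a multiple of $L_km$:
\begin{equation}
\label{mflow}
m_t=A_km-3ik\,\Pi L_km=Am+3ik\,\big(Vm-\Pi(Um)\big).
\end{equation}
Constants solve this equation, because $V=\Pi U$. Hence (\ref{mflow}) defines invertible flows on $\W^4$ and on $1+\W^4$. For a solution in either class the function $h=L_km$ lies in $\W^4$ and satisfies
$$
h_t=(A_k+B)h-3ik\,L_k\Pi h=Ah+Bh+3ik\,(Vh-U\Pi h).
$$
So if $h$ vanishes at one moment, it vanishes at all times. Thus (\ref{mflow}) transports both the kernel of $L_k$ and the Faddeev eigenfunction.

For the latter, $m_t=\Omega m+\Phi$ with $\Phi\in\W^2$. Therefore the function $f=Um=-\db(\partial+ik)m$ satisfies
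$$
e_k(f_t-\Omega f)=-\partial(e_k\db\Phi).
$$
The left-hand side is integrable. Its Fourier transform is thus continuous, and it is the product of a linear function and an $L^2$-function. Hence it vanishes at the origin. It follows that $b_t=\int e_k\Omega f=i(k^3+\bar k^3)b$.
\qed

\subsection{Proof of Theorem \ref{main}}

1) Let $f(t)\in\W^2$ be a real solution of $f_t=Af$. By (\ref{triple}), $L_t+LA+A^\top L=0$ and $A+A^\top=-B$. Therefore
\begin{equation}
\label{congr}
\frac d{dt}\,\E(f)=0,\qquad \frac d{dt}\,\|f\|_2^2=-\int Bf^2 .
\end{equation}
The space $\W^2$ is a core of $\E$ and contains all $L^2$-eigenfunctions of $H$. On it the forms $\E$ at different times are equivalent under an invertible linear map. So they have the same index and the same nullity. The bound in $\dot H^{-1}+L^1$ now follows from Lemma \ref{miura} and the conservation of $\int U$.

2) Put $K=1+C\|U_0\|_{4/3}^2$ as in Lemma \ref{faddeev}. By Lemmas \ref{faddeev} and \ref{conserved} and by part 1), the hypotheses of Theorem \ref{static} hold for $U(t)$ with $K$, $M$, and $N$ independent of $t$. This gives (\ref{apriori}).

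3) The map $U\mapsto B$ is a homogeneous Fourier multiplier of order one, smooth away from the origin. Splitting the Littlewood--Paley decomposition at the frequency $\Lambda^{1/2}$, we get
\begin{equation}
\label{bbound}
\|B\|_\infty\leq C\big(\Lambda^{1/2}\|U\|_\infty+\Lambda^{-1/2}\|\nabla^2U\|_\infty\big)\leq C\Lambda^{3/2}.
\end{equation}
Let $I=|\int_s^t\|B\|_\infty\,dt'|$. Transport the span of the first $i$ eigenfunctions of $H(s)$ to the time $t$. By (\ref{congr}), $\E(f)\leq e^{-I}\lambda_i(s)\|f\|_2^2$ on the resulting space. The minimax principle gives $|\lambda_i(t)|\geq e^{-I}|\lambda_i(s)|$. Interchanging $s$ and $t$, we obtain 3).

4) Equation (\ref{nv}) can be written as $U_t=(A+B)U$, so $\frac d{dt}\|U\|_2^2=\int BU^2$. Let $T<\infty$. If $\Lambda$ were bounded, then by (\ref{bbound}) the norm $\|U\|_2$ would be bounded, which contradicts the maximality of $T$. So $\Lambda$ is unbounded. By 3), $|\frac d{dt}\Lambda^{-3/2}|\leq C$. Hence $\Lambda^{-3/2}$ has a limit at $T$, this limit is zero, and $\Lambda(t)^{-3/2}\leq C(T-t)$.

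5) Denote the supremum by $\sigma$, and note that $\sigma\geq1$. Let $Q=\|U(t)\|_\infty$. The first inequality in (\ref{elliptic}) gives $\|\nabla m\|_\infty\leq C(|k|+Q^{1/2})\sigma$ for $|k|\geq K$. Then (\ref{trace}) and the decay of $b$ give $Q\leq C(1+Q^{1/2})\sigma$. Hence $\Lambda\leq1+4Q\leq C\sigma^2$.

Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{tt}}

Here $H=-\Delta-2\Delta\log F$. As $t\to-\infty$, after a dilation and a division by a constant, $F$ converges to $1+|z|^4$. The limit operator annihilates $g(r)\cos2\phi$, where $z=re^{i\phi}$ and $g=r^2/(1+r^4)$. So its form is negative definite on the span of $g$, $g\cos\phi$, and $g\sin\phi$. This persists after a cut-off, and hence for large negative $t$. By Theorem \ref{main}, $N\geq3$ for all $t<T$.

Put $\varepsilon^2=2(T-t)$. The minimum of $F$ equals $4\varepsilon^2$ and is attained exactly at $z=-1$ and $z=-i$. Outside small fixed discs around these points $U$ is uniformly bounded. The two points are interchanged by the symmetry $x\leftrightarrow y$, so we consider the first. With $\zeta=z+1$,
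$$
F/4=\varepsilon^2+|\zeta|^2+|\zeta|^2\ell(\zeta)+p(\zeta)+|\zeta|^4/2 ,
$$
where $\ell$ is a real linear form and $p$ is a harmonic cubic form. It follows that $\varepsilon^2U(-1+\varepsilon\zeta)\to2(1+|\zeta|^2)^{-2}$ locally uniformly with all derivatives. Thus $\|\nabla^jU\|_\infty\geq c_j\varepsilon^{-2-j}$, and it remains to find the eigenvalues.

Write $|\zeta|^2\ell=(\varepsilon^2+|\zeta|^2)\ell-\varepsilon^2\ell$, and absorb the term $-\varepsilon^2\ell$ by shifting the origin of $\zeta$ by $O(\varepsilon^2)$. In the new variable, with $r=|\zeta|$ and $D=\varepsilon^2+r^2$,
$$
F/4=D\,(1+\ell)+p+P,
$$
where $P$ is a polynomial in $\zeta,\bar\zeta,\varepsilon$ all of whose monomials have degree at least four. In a small fixed disc, $\log F$ therefore differs from $\log D+\ell+p/D$ by a function with uniformly bounded second derivatives. So in this disc
$$
H=H_\varepsilon+q+O(1),\qquad H_\varepsilon=-\Delta-\frac{8\varepsilon^2}{D^2},\qquad q=-2\Delta\frac pD .
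$$
The function $q$ contains only the third angular harmonic, and $|q|\leq C/r$.

The stereographic projection turns the form $\E_\varepsilon$ of $H_\varepsilon$ into the form $\int_{S^2}(|\nabla f|^2-2f^2)$, which has index one. So $H_\varepsilon$ has exactly one negative eigenvalue, $-\nu/\varepsilon^2$, with a radial eigenfunction $\varphi_\varepsilon$.

Let $f$ be real and supported in the disc. Write $f=f_0+f_1$, where $f_0$ contains the angular harmonics of orders $0$ and $1$, and $f_1$ contains the others. Then $\int qf_0^2=0$. Since $8\varepsilon^2/D^2\leq2/r^2$, we also have $\E_\varepsilon(f_1)\geq2\int f_1^2/r^2$. Hence
$$
\left|\int qf^2\right|\leq C\int\frac{|f_1|\,(|f_0|+|f_1|)}r\leq\E_\varepsilon(f_1)+C\|f\|_2^2,
$$
and therefore
$$
\E(f)\geq\E_\varepsilon(f_0)-C\|f\|_2^2 .
$$
Here $\E_\varepsilon(f_0)\geq-\nu\varepsilon^{-2}\|f\|_2^2$ always, and $\E_\varepsilon(f_0)\geq0$ if $f\perp\varphi_\varepsilon$.

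Take a fixed partition of unity $\chi_0^2+\chi_1^2+\chi_2^2=1$ such that $\chi_1$ and $\chi_2$ are supported in the two discs and equal $1$ near their centres. For any $f\in H^1$ we have $\E(f)\geq\sum_i\E(\chi_if)-C\|f\|_2^2$. This gives $\lambda_1\geq-\nu\varepsilon^{-2}-C$. After imposing the two orthogonality conditions on $\chi_1f$ and $\chi_2f$, it gives $\lambda_3\geq-C$.

Finally, multiply $\varphi_\varepsilon$ by a radial cut-off at each of the two points. The term $q$ does not contribute to the form on a radial function. We get two functions with disjoint supports and with Rayleigh quotients $-\nu\varepsilon^{-2}+O(1)$. Hence $\lambda_2\leq-\nu\varepsilon^{-2}+C$.

Theorem \ref{tt} is proved.

\section{Remarks}

1) It was conjectured in \cite{Croke} that only supercritical data, those with $N>0$, may blow up, and it was asked in \cite{T} how this is related to the zero level of the discrete spectrum. Theorem \ref{main} describes the mechanism. The kernel and the number of negative eigenvalues are conserved up to the singular time, and the singularity is the escape of $\lambda_1$ to $-\infty$. For $N=0$ there is no eigenvalue to escape, and we recover the known global existence. The theorem requires no $L^2$-kernel: the zero level enters through the Faddeev eigenfunctions, which exist for every potential of our class. We do not determine which supercritical data blow up.

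2) The exponent $2/3$ in Theorem \ref{main} is the one dictated by scaling, whereas for the solution (\ref{example}) the exponent is $1$. We do not claim that $2/3$ is attained by smooth solutions.

3) The modified Novikov--Veselov and Davey--Stewartson II equations, also considered in \cite{T}, are not covered by our results. Their $L$-operators are Dirac operators, and Lemma \ref{miura} uses semiboundedness in an essential way.

\end{document}
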